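\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\SW}{\textup{\textsc{Sw}}}
\newcommand{\OPT}{\textup{\textsc{Opt}}}
\newcommand{\OPTLL}{\textup{\textsc{OptWithoutLL}}}
\newcommand{\UA}{\textup{\textsc{Ua}}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}

\title{Short Proofs for Anonymous Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An anonymous contract pays each successful agent an amount determined by how many agents succeed. Br\"ustle, D\"utting, Leonardi, Ponitka, and Russo proved that every such contract has a pure Nash equilibrium, and bounded the share of the social welfare that these contracts can extract. We give short, self-contained proofs of their theorems at full strength.

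Equilibrium existence, originally obtained by cancelling payments around best-response cycles, follows from a one-line identity: an average of Rosenthal's potential is an exact potential for the game. Under limited liability, a one-line comparison between two agents lets a single instance prove the lower bounds for both uniform and general anonymous contracts. It also shows that the two classes have exactly the same worst-case ratio. Without limited liability, one formula for the optimal utility yields the logarithmic guarantee, its tightness, and full welfare extraction for distinct success probabilities.
\end{abstract}

\section{Introduction}

A principal delegates independent tasks to $n$ agents and earns one unit per success. Agent $i$ may exert effort at cost $c_i$, and then succeeds with probability $q_i$. With personalized payments, the principal can keep the entire social welfare \cite{CMG23}. Br\"ustle et al.\ \cite{BDLPR26} ask what remains possible under an \emph{anonymous contract} $\bw=(w_1,\dots,w_n)$, which pays $w_j$ to every successful agent when there are $j$ successes. Such a contract is \emph{uniform} if all $w_j$ coincide, and has \emph{limited liability} if all $w_j\ge0$.

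Their answer has three parts: equilibria always exist; under limited liability, the loss is governed by the spread $Q=\max_i q_i/\min_i q_i$; and without limited liability, the loss is at most logarithmic in $n$. The first part has the longest proof, while the second is the stated focus of their paper. We reprove all three.

\subsection{Our Contributions and Techniques}

The proofs below use no result from \cite{BDLPR26} or from any other paper.

\paragraph{Structural Insights.} We begin with \cite[Theorem 3.1]{BDLPR26}.

\medskip\noindent\textbf{Theorem (Existence of PNEs, Theorem~\ref{thm:pne}).} Every $\bw\in\R^n$ induces an exact potential game, and so has a pure Nash equilibrium.
\medskip

The original proof cuts a hypothetical best-response cycle into ``peak walks'' and cancels payments by induction, first within each walk and then across walks. We observe instead that an agent's realized payment is her marginal contribution to $w_1+\dots+w_N$, where $N$ is the number of successes. Taking expectations finishes the proof.

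\paragraph{Results With Limited Liability.} We next recover \cite[Theorems 4.1 and 4.3]{BDLPR26}, including the explicit constants of the latter.

\medskip\noindent\textbf{Theorem (Loss under Limited Liability, Theorems~\ref{thm:lower} and~\ref{thm:upper}).} The worst-case ratio of welfare to the principal's utility is $\Theta(\min\{n,\log(Qn)\})$, for uniform and for general anonymous contracts.
\medskip

In \cite{BDLPR26}, the two lower bounds have separate proofs. The one for general contracts interpolates between an equilibrium and an infeasible point, and the one for uniform contracts estimates the root of a polynomial of degree $n-1$. Our starting point is that nonnegative payments can hardly discriminate between agents who rarely succeed (Lemma~\ref{lem:compare}). A hard instance for uniform contracts, once scaled down, is therefore hard for all contracts, and a doubling sequence supplies the instance. This improves the bound $\Omega(\min\{n,\log Q\})$ of \cite[Theorem 4.1]{BDLPR26} to $\Omega(\min\{n,\log(Qn)\})$. It also shows that the two worst-case ratios are equal (Corollary~\ref{cor:equal}).

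\paragraph{Results Without Limited Liability.} Finally, one formula replaces the three proofs of \cite[Theorem 5.1, Lemma 5.2, and Theorem 5.4]{BDLPR26}.

\medskip\noindent\textbf{Theorem (Loss without Limited Liability, Theorem~\ref{thm:noll} and Corollary~\ref{cor:noll}).} The optimal utility has a closed form. If at most $\mu$ agents share any one success probability, it is within a factor $H_\mu=1+\frac12+\dots+\frac1\mu$ of the welfare. The factor $H_n$ is attained with identical probabilities.

\subsection{Related Work}

\paragraph{Congestion Games with Random Participation.} The potential in Section~\ref{sec:pne} is not new in itself. For deterministic outcomes it is Rosenthal's \cite{Ros73}; see also \cite{MS96}. Averaging it over a random set of active players is a known technique for congestion games with agent failures \cite{MTBK12} and for Bernoulli congestion games \cite{AFL13,CSSS19}. Our contribution there is to recognize that an anonymous contract defines a game of this kind, with success in the role of participation.

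\paragraph{Anonymous Contracts.} We know of no earlier proofs of the theorems above other than those in \cite{BDLPR26}, and we retain several of their ideas. These are the function $h$ of Section~\ref{sec:ll}, the costs that make all prefixes equally profitable, the conditioning on all but two agents, and the use of generating polynomials and of a penalty that keeps outsiders out. The proof of Theorem~\ref{thm:upper} is essentially theirs, with a telescoping sum in place of the AM--GM inequality.

\paragraph{Harmonic Bounds.} Logarithmic guarantees with matching equal-revenue instances are standard for digital goods auctions \cite{GHKSW06}. They appear for contracts with typed agents in \cite{GSW21}.

\section{Model and Preliminaries}

An instance specifies $(q_i,c_i)\in[0,1]\times\R_{\ge0}$ for each agent $i\in[n]$. Let $X_1,\dots,X_n$ be independent Bernoulli variables with means $q_1,\dots,q_n$. When the set $S$ exerts effort, agent $i$ succeeds exactly when $i\in S$ and $X_i=1$, so the number of successes is $N_S=\sum_{i\in S}X_i$. All logarithms are natural unless a base is shown.

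\paragraph{Contracts and Utilities.} Given $\bw\in\R^n$, let
\[
p_i(S)=\E{w_{1+N_{S\setminus\{i\}}}}
\]
be the payment that agent $i$ expects if she succeeds. Her utility is $u_i(S)=q_ip_i(S)-c_i$ if $i\in S$, and $u_i(S)=0$ otherwise. The principal's utility is
\[
u_p(S,\bw)=\sum_{i\in S}q_i\bigl(1-p_i(S)\bigr).
\]
The set $S$ is a \emph{pure Nash equilibrium} (PNE) if
\begin{equation}\label{eq:pne}
q_ip_i(S)\ge c_i\quad\text{for } i\in S,
\qquad\text{and}\qquad
q_ip_i(S)\le c_i\quad\text{for } i\notin S.
\end{equation}
A uniform contract with payment $w$ has $p_i(S)=w$ for all $i$ and $S$. Thus $\{i: c_i\le wq_i\}$ is a PNE, and it is unique up to the choices of indifferent agents.

\paragraph{Benchmarks.} The social welfare is $\SW=\sum_i\max\{q_i-c_i,0\}$. As in \cite{BDLPR26}, the principal optimizes over a contract and one of its PNEs. We write $\UA$, $\OPT$, and $\OPTLL$ for her optimal utility over nonnegative uniform contracts, over $\bw\in\R^n_{\ge0}$, and over $\bw\in\R^n$, respectively. By \eqref{eq:pne},
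\[
0\le\UA\le\OPT\le\OPTLL\le\SW.
\]

\section{Existence of Pure Nash Equilibria}\label{sec:pne}

\begin{theorem}\label{thm:pne}
For every instance and every $\bw\in\R^n$, a pure Nash equilibrium exists, whatever the principal's reward function. Moreover, every sequence of strictly improving unilateral deviations is finite.
\end{theorem}

\begin{proof}
Let $W(k)=w_1+\dots+w_k$, with $W(0)=0$, and define
\[
\Phi(S)=\E{W(N_S)}-\sum_{j\in S}c_j.
\]
Fix $i\notin S$. Checking the cases $X_i=0$ and $X_i=1$ gives
\[
W(N_S+X_i)-W(N_S)=X_i\cdot w_{1+N_S}.
\]
The right-hand side is the payment agent $i$ receives if she joins $S$. Taking expectations and subtracting $c_i$,
\[
\Phi(S\cup\{i\})-\Phi(S)=u_i(S\cup\{i\})-u_i(S).
\]
Hence every strictly improving deviation, whether joining or leaving, strictly increases $\Phi$. There are finitely many sets, so every sequence of such deviations ends, and any maximizer of $\Phi$ is a PNE. The principal's reward plays no role in the argument.
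\end{proof}

\section{Anonymous Contracts With Limited Liability}\label{sec:ll}

With one agent we have $\UA=\SW$, so we assume $n\ge2$ in this section. For a vector $\bq$ with positive entries, put
\[
F_k=q_1+\dots+q_k
\qquad\text{and}\qquad
h(\bq)=\sum_{k\in[n]}\frac{q_k}{F_k}.
\]
For $Q\ge1$, the two bounds of \cite[Theorem 4.3]{BDLPR26} are
\[
L=\min\left\{\frac{n+1}{2},\ 1+\frac12\log\frac{Qn}{2\log(Qn)}\right\}
\qquad\text{and}\qquad
U=\min\{n,\ 1+\log(Qn)\}.
\]
Since $\log x\le\sqrt x$, the second term in $L$ is at least $1-\frac12\log2+\frac14\log(Qn)$. Hence $L\ge U/4$.

\subsection{Lower Bounds from a Single Instance}

\begin{theorem}[Negative Result, Anonymous Contracts with LL]\label{thm:lower}
Let $0<a\le b\le1$ and $Q=b/a$. There is an instance with $q_i\in[a,b]$ and $0\le c_i\le q_i$ for all $i$ such that
\[
\SW\ge L\cdot a,\qquad \UA=a,\qquad \OPT\le a+nb^2.
\]
In particular, $\SW\ge L\cdot\UA$. Moreover, for any $Q\ge1$, the choice $a=1/(nQ^2)$ and $b=1/(nQ)$ gives $\OPT\le2a$, and therefore $\SW\ge(U/8)\cdot\OPT$.
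\end{theorem}

Limited liability enters only through the following comparison.

\begin{lemma}\label{lem:compare}
Let $\bw\ge0$, and let $i,k\in S$ satisfy $q_i\le q_k$. Then $p_i(S)\ge(1-q_k)\,p_k(S)$.
\end{lemma}

\begin{proof}
The case $i=k$ is trivial. Otherwise, let $M=N_{S\setminus\{i,k\}}$, $x=\E{w_{M+1}}\ge0$, and $y=\E{w_{M+2}}\ge0$. Comparing the coefficients of $x$ and $y$,
\[
p_i(S)=(1-q_k)x+q_ky\ \ge\ (1-q_k)\bigl((1-q_i)x+q_iy\bigr)=(1-q_k)\,p_k(S).\qedhere
\]
\end{proof}

We can now treat uniform and general contracts together.

\begin{lemma}\label{lem:instance}
Let $0<q_1\le\dots\le q_n\le1$, and set $c_k=q_k(1-q_1/F_k)\in[0,q_k]$. Then
\[
\SW=q_1h(\bq),\qquad \UA=q_1,\qquad \OPT\le q_1+nq_n^2.
\]
\end{lemma}

\begin{proof}
Summing $q_k-c_k=q_1q_k/F_k$ gives the welfare. Let $S$ be a nonempty PNE of some $\bw\ge0$, and let $k=\max S$. Then $\sum_{i\in S}q_i\le F_k$, and \eqref{eq:pne} gives $p_k(S)\ge1-q_1/F_k$.

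If $\bw$ is uniform, then $1-p_i(S)\le q_1/F_k$ for all $i\in S$, so $u_p(S,\bw)\le q_1$. As $c_1=0$, this value is attained by $\bw=0$ and $S=\{1\}$.

For general $\bw\ge0$, Lemma~\ref{lem:compare} gives $p_i(S)\ge(1-q_k)(1-q_1/F_k)\ge1-q_k-q_1/F_k$ for all $i\in S$. Thus
\[
u_p(S,\bw)\le F_k\,(q_1/F_k+q_k)\le q_1+nq_n^2.\qedhere
\]
\end{proof}

It remains to choose the probabilities.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $q_1=a$ and $q_k=\min\{2^{k-2}a,\,b\}$ for $k\ge2$. By Lemma~\ref{lem:instance}, it suffices to show $h(\bq)\ge L$. Let $m\in\{2,\dots,n\}$ be the largest index with $2^{m-2}\le Q$. We have $F_k=2q_k$ for $2\le k\le m$, and $F_k\le kq_k$ for all $k$. Therefore
\[
h(\bq)\ge1+\frac{m-1}{2}+\sum_{k=m+1}^n\frac1k.
\]
If $m=n$, the right-hand side is $(n+1)/2\ge L$. Otherwise $n\ge3$ and $2^{m-2}\le Q<2^{m-1}$, so
\[
m-1\ge\log Q\qquad\text{and}\qquad m\le2+\log_2Q\le2\log(Qn).
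\]
Using $\frac1k\ge\frac1{2(k-1)}\ge\frac12\log\frac{k}{k-1}$, we conclude that
\[
h(\bq)\ge1+\frac12\log Q+\frac12\log\frac nm\ge1+\frac12\log\frac{Qn}{2\log(Qn)}\ge L.\qedhere
\]
\end{proof}

\begin{remark}
The bound $L$ is derived in \cite[Section 4.3]{BDLPR26} from the vector with $F_k=a\rho^{k-1}$, where $\rho^{n-1}-\rho^{n-2}=Q$. When $Q<2^{n-2}$, that vector has $q_2=(\rho-1)a<a$ and so lies outside $[a,b]^n$. The doubling sequence stays in range and confirms the bound as stated.
\end{remark}

\subsection{Upper Bound via Uniform Contracts}

\begin{theorem}[Positive Result, Uniform Anonymous Contracts]\label{thm:upper}
Let $0<a\le b\le1$ and $Q=b/a$. Every instance with all $q_i\in[a,b]$ satisfies $\SW\le U\cdot\UA$.
\end{theorem}

\begin{proof}
Sort the agents by nondecreasing $c_i/q_i$. If $c_k\le q_k$, the uniform payment $c_k/q_k\le1$ has a PNE containing $[k]$, so $\UA\ge(1-c_k/q_k)F_k$. Hence $\max\{q_k-c_k,0\}\le(q_k/F_k)\cdot\UA$ for every $k$, and summing gives
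\begin{equation}\label{eq:h}
\SW\le h(\bq)\cdot\UA.
\end{equation}
Each term of $h$ is at most $1$, so $h(\bq)\le n$. For $k\ge2$ we also have $q_k/F_k=1-F_{k-1}/F_k\le\log(F_k/F_{k-1})$. Thus $h(\bq)\le1+\log(F_n/F_1)\le1+\log(Qn)$.
\end{proof}

This completes the proofs of \cite[Theorems 4.1 and 4.3]{BDLPR26}. The same lemmas give a sharper conclusion.

\begin{corollary}\label{cor:equal}
Over instances with $n$ agents, positive welfare, and positive success probabilities of spread at most $Q$,
\[
\sup\frac{\SW}{\OPT}=\sup\frac{\SW}{\UA}=\max_{\bq\in[1,Q]^n}h(\bq).
\]
\end{corollary}

\begin{proof}
Since $h$ is invariant under scaling, \eqref{eq:h} gives $\SW/\OPT\le\SW/\UA\le\max h$. For the converse, we may take a nondecreasing maximizer $\bq$ of $h$. Indeed, if adjacent entries $y>x$ follow a prefix of sum $F$, then moving $x$ ahead of $y$ increases $h$ by
\[
\frac{xy}{F+x+y}\left(\frac1{F+x}-\frac1{F+y}\right)>0.
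\]
For small $\delta>0$, Lemma~\ref{lem:instance} applied to $\delta\bq$ gives $\SW/\OPT\ge h(\bq)/(1+\delta nq_n^2/q_1)$. Now let $\delta\to0$.
\end{proof}

\section{Anonymous Contracts Without Limited Liability}\label{sec:noll}

Partition the agents with positive surplus $s_i=q_i-c_i$ into \emph{classes} of equal success probability. For a class $C$, list its surpluses as $s_{C,1}\ge s_{C,2}\ge\dots$, and let $R_C=\max_{k\le|C|}k\cdot s_{C,k}$.

\begin{theorem}[Optimal Utility, Anonymous Contracts without LL]\label{thm:noll}
Every instance satisfies $\OPTLL=\sum_CR_C$.
\end{theorem}

The reason is that negative payments let the principal set a separate expected payment for each success probability.

\begin{lemma}\label{lem:prescribe}
Let $S$ be a set of agents with positive success probabilities, and choose any $\pi_v\in\R$ for each $v\in V=\{q_i:i\in S\}$. Then some $\bw\in\R^n$ has $p_i(S)=\pi_{q_i}$ for all $i\in S$, and $p_i(S)=0$ for all $i\notin S$.
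\end{lemma}

\begin{proof}
Let $G(z)=\prod_{j\in S}(1-q_j+q_jz)$. For $i\in S$, the value $p_i(S)$ is the inner product of $(w_1,\dots,w_{|S|})$ with the coefficient vector of the polynomial
\[
\E{z^{N_{S\setminus\{i\}}}}=\frac{G(z)}{1-q_i+q_iz}.
\]
The functions $1/(1-v+vz)$ for $v\in V$ have distinct poles $1-1/v$. They are thus linearly independent, and remain so after multiplication by $G$. So the requirements for $i\in S$ form $|V|$ linear equations with independent rows, which have a solution.

If $S\ne[n]$, all agents outside $S$ face the same value $\E{w_{1+N_S}}$. In it, the still unused coordinate $w_{|S|+1}$ has coefficient $\prod_{j\in S}q_j>0$. Choose this coordinate to make the value zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noll}]
For the upper bound, take any PNE $S$ and group its members by success probability. By symmetry, all $k$ members of a group earn the principal the same amount $t=q_i(1-p_i(S))$, and \eqref{eq:pne} gives $t\le s_i$ for each of them. If $t>0$, the group lies in a class $C$ and $kt\le k\cdot s_{C,k}\le R_C$. Summing over the groups with $t>0$ gives $u_p(S,\bw)\le\sum_CR_C$.

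For the lower bound, let $k_C$ attain the maximum in $R_C$, and let $S$ contain the $k_C$ agents of largest surplus from each class $C$. Apply Lemma~\ref{lem:prescribe} with $\pi_v=1-s_{C,k_C}/v$, where $C$ is the class with probability $v$. Each $i\in S\cap C$ has utility $s_i-s_{C,k_C}\ge0$, and no outsider gains by joining. Hence $S$ is a PNE, and the principal earns $\sum_Ck_C\cdot s_{C,k_C}=\sum_CR_C$.
\end{proof}

\begin{corollary}\label{cor:noll}
If every class has at most $\mu$ agents, then $\SW\le H_\mu\cdot\OPTLL$. In particular, $\SW\le(1+\log n)\cdot\OPTLL$ always holds, and $\OPTLL=\SW$ when the $q_i$ are distinct. For every $q\in(0,1]$, some instance with all $q_i=q$ has
\[
\UA=\OPT=\OPTLL=\SW/H_n>0.
\]
\end{corollary}

\begin{proof}
Summing $s_{C,k}\le R_C/k$ over $k$ and $C$ proves the inequality. For tightness, take the instance of Lemma~\ref{lem:instance} with all $q_i=q$, which has $\SW=qH_n$ and $\UA=q$. It has one class, with surpluses $q/k$, so Theorem~\ref{thm:noll} gives $\OPTLL=q$.
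\end{proof}

When all surpluses are positive and the $q_i$ are distinct, our contract is the unique solution of the square system $q_ip_i([n])=c_i$, $i\in[n]$. It is therefore the contract identified in \cite[Theorem 5.4]{BDLPR26}.

\end{document}
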